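\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,url}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{subs}[theorem]{ }
\numberwithin{equation}{section}

\def\bC{\mathbb C}
\def\bZ{\mathbb Z}
\def\bL{\mathbb L}
\def\cA{\mathcal A}
\def\cI{\mathcal I}
\def\cJ{\mathcal J}
\def\cO{\mathcal O}
\def\cX{\mathcal X}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{On the strong monodromy conjecture and holomorphy conjecture for minors of matrix products and Pfaffians of Gram matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

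\begin{abstract}
We prove the strong monodromy conjecture and the holomorphy conjecture for the ideals of non-maximal minors of a product of any number of generic matrices of any sizes, and for the ideals of non-maximal Pfaffians of a symplectic Gram matrix. The result holds for the motivic and topological zeta functions, and for the Igusa zeta function at every prime.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cI$ be a non-zero proper ideal on a smooth complex variety. The \textit{strong monodromy conjecture} of Igusa and Denef--Loeser asserts that the poles of the $p$-adic, topological and motivic zeta functions of $\cI$ are roots of its Bernstein--Sato polynomial $b_\cI(s)$, see \cite{Igu00,DL92,DL98,BMS06}. It implies the monodromy conjecture, which locates the poles only modulo $\bZ$. Musta\c t\u a showed that the strong conjecture for $\cI=(f_1,\dots,f_M)$ follows from the one for the hypersurface $\sum y_if_i$, see \cite{Mus19}.

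The strong conjecture is known for plane curves \cite{Loe88} and for monomial ideals \cite{HMY07}. It was recently proved for hyperplane arrangements by Davis and Yang and by Wu \cite{DY26,Wu26}, and for poles of order at least $n-1$ in $n$ variables by Esterov \cite{Est26}; see also \cite{BSZ26}. Denef's \textit{holomorphy conjecture} \cite{Den91}, extended to ideals in \cite{LVP11}, is a companion statement for twisted zeta functions. We refer to \cite{Vey25} for a survey.

Rank conditions on matrices are a basic testing ground for non-principal ideals. Docampo computed the zeta functions of generic determinantal ideals \cite{Doc13}, and Chen and Zuo proved the monodromy conjecture for them \cite{CZ25}. Chen, Shi, Xu, and Zuo proved the monodromy conjecture and the holomorphy conjecture for generic Pfaffian ideals \cite{CSXZ25}. These results give eigenvalues rather than roots. The strong form was obtained for maximal minors and sub-maximal Pfaffians in \cite{LRWW17}.

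This paper treats the following two families, in which the entries of the matrix are no longer independent variables.
\begin{itemize}
\item[(P)] \textit{Products.} Let $r\ge1$ and $d_0,\dots,d_r\geq1$. On $\cX=\bigoplus_{l=1}^r\Hom(\bC^{d_{l-1}},\bC^{d_l})$, let $G=X_r\cdots X_1$ and let $\cJ_\rho$ be the ideal of its $\rho\times\rho$ minors. Set $m=\min_l d_l$, and fix $b$ with $d_b=m$.
\item[(S)] \textit{Symplectic Gram matrices.} Let $J$ be the standard symplectic form on $\bC^{2k}$. On $\cX=M_{2k\times n}(\bC)$, let $G=X^TJX$ and let $\cJ_\rho$ be the ideal of Pfaffians of its $2\rho\times2\rho$ principal submatrices. Set $m=\min\{k,\lfloor n/2\rfloor\}$.
\end{itemize}
In (P) the zero locus is a union of quiver loci, in general reducible and not equidimensional, see \cite{LR24}; the $b$-functions of the related principal ideals were computed in \cite{Sug10,Lor13}. In (S) the ideal $\cJ_1$ defines the null cone of $\mathrm{Sp}_{2k}$.

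\subs{\bf Strong monodromy conjecture and holomorphy conjecture.} In both cases we allow any product of the non-maximal ideals,
\[
\cI=\cJ_1^{e_1}\cdots\cJ_{m-1}^{e_{m-1}},\qquad N_j:=\sum_{\rho>j}(\rho-j)e_\rho ,
\]
where the $e_\rho\in\bZ_{\ge0}$ are not all zero. For $0\le j<m$, define a finite set of positive integers by
\begin{align*}
\text{(P)}\quad\Sigma_j&:=\Big\{\sum_{l}(d_l-m)n_l+\sum_{l\le l'}n_ln_{l'}\ \Big|\ n_0,\dots,n_r\in\bZ_{\ge0},\ n_b=0,\ \sum_l n_l=m-j\Big\},\\
\text{(S)}\quad\Sigma_j&:=\Big\{\binom a2+(k-j)(n-2j-a)\ \Big|\ a\text{ is admissible}\Big\}.
\end{align*}
Here $a\in\bZ_{\ge 0}$ is \textit{admissible} if the integers
\begin{equation}\label{kp}
\kappa=k-j-a,\qquad p=n-2j-a
\end{equation}
are non-negative, and $p$ is even or $p\ge2\kappa$. Let $\cA=\bZ[\bL^{\pm1},(1-\bL^{-i})^{-1}\mid i\ge1]$, where $\bL=[\mathbb A^1]$.

\begin{theorem}\label{ThmA}
In both cases {\rm(P)} and {\rm(S)}:
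\begin{enumerate}
\item The motivic zeta function $Z^{\rm mot}_\cI(T)$ belongs to
\[
\cA[T]\big[(1-\bL^{-\nu}T^{N_j})^{-1}\mid N_j>0,\ \nu\in\Sigma_j\big].
\]
At $\bL=q$ and $T=q^{-s}$, it gives the Igusa zeta function of $\cI$ over any $p$-adic field with residue field $\mathbb F_q$.
\item If $N_j>0$, $\nu\in\Sigma_j$ and $\delta\in\{0,1,\dots,N_j-1\}$, then $-(\nu+\delta)/N_j$ is a root of $b_\cI(s)$.
\item If $N_j>0$, then all $N_j$-th roots of unity are Verdier monodromy eigenvalues of $\cI$. If $d$ divides none of the non-zero $N_j$, then $Z^{{\rm top},(d)}_\cI(s)$ is holomorphic.
\end{enumerate}
In particular, the strong monodromy conjecture holds for $\cI$ in its motivic, topological and $p$-adic forms, with no prime excluded, and so does the holomorphy conjecture.
\end{theorem}

For example, for the entries of a product of a $2\times d$ and a $d\times2$ matrix with $d\ge2$, the poles lie in $\{-4,-d-1,-2d\}$, and all these numbers are roots.

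\subs{\bf A criterion for roots.} The roots come from a statement about arbitrary weighted homogeneous maps. For $f=(f_1,\dots,f_M)\in\bC[x]^M$, set
\begin{equation}\label{Mf}
\mathsf M(f):=\bC[x,\eta_1,\dots,\eta_M]\Big/\sum_a\Big(\partial_{x_a}+\sum_i\eta_i\frac{\partial f_i}{\partial x_a}\Big)\bC[x,\eta].
\end{equation}
This is the space of forms $g\,e^{\langle\eta,f\rangle}dx$ modulo exact forms.

\begin{theorem}\label{ThmB}
Give the variables $x_a$ positive rational weights with sum $\nu$, and suppose that all $f_i$ are homogeneous of the same degree $N>0$. Let $h\in\bC[x]$ be homogeneous of degree $\delta<N$. If the class of $h$ in $\mathsf M(f)$ is non-zero, then $-(\nu+\delta)/N$ is a root of the Bernstein--Sato polynomial of $(f_1,\dots,f_M)$.
\end{theorem}

The idea of detecting roots by non-zero periods is due to Malgrange \cite{Mal75}, and Loeser \cite{Loe88} applied it to the monodromy conjecture. We apply Theorem \ref{ThmB} on slices to suitable orbits in $\cX$. In (S) the period is an integral over an orbit of a compact symplectic group. In (P) we attach a quiver representation to each candidate pole. On its slice the product $X_r\cdots X_1$ becomes quadratic, and a Gaussian integral detects the class.

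\begin{remark}
These results do not settle the strong monodromy conjecture in general. We do not compare orders of poles with multiplicities of roots, and we do not treat $\cJ_m$, for which Lemma \ref{minors} is not available.
\end{remark}

\subs{\bf Organization.} Section \ref{Prel} recalls the zeta functions and the Bernstein--Sato polynomial. In Section \ref{Contact} we compute the volumes of the contact loci and prove Theorem \ref{ThmA}(1). In Section \ref{MC} we prove Theorem \ref{ThmB} and the rest of Theorem \ref{ThmA}.

\section{Preliminaries}\label{Prel}

\subs{\bf Motivic volumes.} Let $\cO=\bC[[t]]$. We normalize the motivic volume by $\vol(\cO^d)=1$, and take its values in the completed Grothendieck ring of complex varieties, which contains $\cA$. For an ideal $\cI$ on an affine space $\cX$, set
\[
Z_\cI^{\rm mot}(T)=\sum_{i\ge0}\vol\{\gamma\in\cX(\cO)\mid\ord_\gamma\cI=i\}\,T^i .
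\]
This differs from the series of \cite{CSXZ25} by the factor $\bL^{\dim\cX}$. We say that its poles lie in a set $S$ if it is rational with denominator a product of factors $1-\bL^{-\nu}T^N$ with $-\nu/N\in S$.

We use the change of variables formula and the Fubini theorem of \cite{CL08}. Each time, Gaussian elimination brings a matrix or a vector to a normal form. This is a definable operation, and it makes the volume of the fibers constant. The same steps are valid for the Haar measure over a $p$-adic field, with $t$ a uniformizer and $\bL$ replaced by $q$. So the second assertion of Theorem \ref{ThmA}(1) is proved together with the first.

\subs{\bf Topological zeta functions.} Take a log resolution of $\cI$ with divisors $E_i$, numerical data $(N(E_i),\nu(E_i))$ and open strata $E_I^\circ$. By \cite{DL98},
\begin{equation}\label{DL}
Z^{\rm mot}_\cI(T)=\bL^{-\dim\cX}\sum_I[E_I^\circ]\prod_{i\in I}\frac{\bL-1}{\bL^{\nu(E_i)}T^{-N(E_i)}-1}.
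\end{equation}
For $d\geq1$, one defines
\[
Z^{{\rm top},(d)}_\cI(s)=\sum_I\chi(E_I^\circ)\prod_{i\in I}\frac1{N(E_i)s+\nu(E_i)},
\]
where $I$ runs over the sets such that $d$ divides $N(E_i)$ for all $i\in I$. The case $d=1$ is the topological zeta function.

\begin{lemma}\label{top}
Suppose $Z^{\rm mot}_\cI(T)\in\cA[T][(1-\bL^{-\nu}T^N)^{-1}\mid(\nu,N)\in\Pi]$ for a finite set $\Pi\subset\bZ_{>0}^2$. Then every pole of $Z^{{\rm top},(d)}_\cI(s)$ is of the form $-\nu/N$ with $(\nu,N)\in\Pi$ and $d\mid N$.
\end{lemma}
\begin{proof}
Pass to virtual Poincar\'e polynomials. Put $\bL=e^\epsilon$ and $T=\zeta e^{-\epsilon s}$, with $s>0$ and $\zeta$ a primitive $d$-th root of unity. As $\epsilon\to0$, the right side of \eqref{DL} tends to $Z^{{\rm top},(d)}_\cI(s)$. By hypothesis it has a Laurent expansion in $\epsilon$ whose coefficients are rational functions of $s$ with poles of the stated form. The limit is the constant coefficient.
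\end{proof}

\subs{\bf Bernstein--Sato polynomials.}\label{bfun} Let $\cI=(f_1,\dots,f_M)\subset\bC[x]$. The direct image of $\bC[x]$ under the graph embedding $y=f(x)$ is $\mathsf B=\bC[x,\eta]\,\mathbf e$, where $\mathbf e=e^{\langle\eta,f\rangle}$. Here $y_i$ acts as $\partial_{\eta_i}$, and $\partial_{y_i}$ acts as $-\eta_i$. Set $s=-\sum\partial_{y_i}y_i=\sum\eta_i\partial_{\eta_i}$. Then $b_\cI(s)$ is the monic polynomial of least degree for which there is a relation
\begin{equation}\label{BS}
b_\cI(s)\,\mathbf e=\sum_{|\alpha|>|\beta|}P_{\alpha\beta}(x,\partial_x)\,y^\alpha\eta^\beta\,\mathbf e .
\end{equation}
It depends only on $\cI$, and if $s_0$ is a root, then $e^{2\pi\sqrt{-1}s_0}$ is a Verdier monodromy eigenvalue of $\cI$, see \cite{BMS06}. It is the least common multiple of the local Bernstein--Sato polynomials, and these are invariant under smooth pull-back.

\begin{conjecture}[Strong monodromy conjecture]
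The poles of $Z^{\rm mot}_\cI(T)$ are roots of $b_\cI(s)$.
\end{conjecture}
\begin{conjecture}[Holomorphy conjecture, \cite{Den91,LVP11}]
The function $Z^{{\rm top},(d)}_\cI(s)$ has no poles unless $d$ divides the order of a Verdier monodromy eigenvalue of $\cI$.
\end{conjecture}

\begin{lemma}\label{slice}
Let an algebraic group $H$ act linearly on $\cX$ and preserve $\cI$. Let $V$ be a complement to the tangent space of the orbit of a point $x^0$. Suppose the restriction $\cI'$ of $\cI$ to $x^0+V\cong V$ is homogeneous for some positive weights. Then $b_{\cI'}$ divides $b_\cI$.
\end{lemma}
\begin{proof}
The map $H\times V\to\cX$, $(g,v)\mapsto g(x^0+v)$, is smooth at $(1,0)$ and pulls $\cI$ back to the extension of $\cI'$. So the local polynomials of $\cI$ at $x^0$ and of $\cI'$ at $0$ agree. The latter is $b_{\cI'}$ by homogeneity.
\end{proof}

\section{Contact loci}\label{Contact}

Outside a set of volume zero, the matrix $G$ of an arc has rank $m$ in case (P) and $2m$ in case (S). Its \textit{type} $\lambda=(\lambda_1\le\dots\le\lambda_m)$ is given by the exponents of its Smith normal form in case (P), and by its normal form $\bigoplus_i t^{\lambda_i}\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\oplus0$ in case (S). Set $\lambda_0=0$ and
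\[
|\lambda|=\sum_i\lambda_i,\qquad g_j=\lambda_{j+1}-\lambda_j,\qquad\lambda'_h=\#\{i\ge 1\mid\lambda_i\ge h\}.
\]
We call the $g_j$ the \textit{gaps} of $\lambda$. Since $\ord\cJ_\rho=\lambda_1+\dots+\lambda_\rho$, we have
\begin{equation}\label{ord}
\ord\cI=\sum_{j=0}^{m-1}N_jg_j=\sum_{h\ge1}N_{m-\lambda'_h}.
\end{equation}
It therefore suffices to find the volume of the set of arcs of each type.

\subs{\bf Products.} The elimination argument below is the one used for random $p$-adic matrices by Evans \cite{Eva02}; see \cite{VP21} for $p$-adic products. Let $\pi(u,v;w)\in\bZ[\bL^{\pm1}]$ be $\bL^{-uv}$ times the class of the variety of $u\times v$ matrices of rank $w$. It is zero unless $0\le w\le\min\{u,v\}$.

\begin{lemma}\label{step}
Let $B$ be a matrix over $\cO$ with $d$ rows, of rank $m$ and type $\mu$, and let $c\ge0$. The set of $Y\in M_{(m+c)\times d}(\cO)$ such that $YB$ has rank $m$ and type $\lambda$ has volume
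\[
\prod_{h\ge1}\pi(c+\lambda'_{h-1},\ \lambda'_{h-1}-\mu'_h;\ \lambda'_{h-1}-\lambda'_h).
\]
\end{lemma}
\begin{proof}
We may assume that $B$ is in Smith normal form. Up to zero columns, $YB$ is then an $(m+c)\times m$ matrix whose $i$-th column is uniformly distributed in $t^{\mu_i}\cO^{m+c}$. Its reduction modulo $t$ has $m-\mu'_1$ arbitrary columns, the others being zero, and must have rank $m-\lambda'_1$. This gives the factor with $h=1$.

Fix the reduction. By constant operations on the rows and on these $m-\mu_1'$ columns, we may assume that it is $\mathrm{Id}_{m-\lambda'_1}\oplus0$. In the corresponding block decomposition, the Schur complement is a translate of the lower right block, and the translation preserves the lattice in which that block is uniformly distributed. Hence the Schur complement is $t$ times a $(c+\lambda'_1)\times\lambda'_1$ matrix of the same kind as before, with exponents $\max\{\mu_i-1,0\}$. Exactly $\lambda'_1-\mu'_2$ of these vanish. Repeating the argument gives the remaining factors.
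\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}(1) in case {\rm(P)}]
Transposition preserves the type. Starting from the identity matrix of size $m=d_b$, apply Lemma \ref{step} successively to
\[
X_b^T,\quad X_{b-1}^TX_b^T,\quad\dots,\quad X_1^T\cdots X_b^T,\qquad X_{b+1}(X_b\cdots X_1),\quad\dots,\quad X_r\cdots X_1.
\]
The values $c_1,\dots,c_r$ of $c$ which occur are the numbers $d_l-m$ with $l\ne b$. Let $\lambda^{(1)},\dots,\lambda^{(r)}$ be the types of these matrices, and put $x_h^i=(\lambda^{(i)})'_h$. Only sequences
\[
x_0=(m,\dots,m)\ge x_1\ge x_2\ge\cdots
\]
in the finite set $\{x\in\bZ^r\mid0\le x^1\le\dots\le x^r\le m\}$ contribute, and they are eventually zero. With the convention $x^0=y^0=0$, set
\[
w(x,y)=\prod_{i=1}^r\pi(c_i+x^i,\ x^i-y^{i-1};\ x^i-y^i).
\]
By \eqref{ord},
\[
Z^{\rm mot}_\cI(T)=\sum_{(x_h)}\ \prod_{h\ge1}w(x_{h-1},x_h)\,T^{N_{m-x_h^r}}.
\]
For $x\ne0$, put $n_i=x^i-x^{i-1}$ and $j=m-x^r$. Then $w(x,x)=\bL^{-\nu}$, where
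\[
\nu=\sum_i(c_i+x^i)n_i=\sum_ic_in_i+\sum_{i\le i'}n_in_{i'}\in\Sigma_j .
\]
Group the sequences by the set of their values, and sum over the number of repetitions of each value. We obtain finitely many terms, each with denominator a product of factors $1-\bL^{-\nu}T^{N_j}$ with $\nu\in\Sigma_j$. The factors with $N_j=0$ are units of $\cA$.
\end{proof}

\subs{\bf Gram matrices.} For a function $\phi$ from types with $m$ parts to $\cA$, let
\[
F_\phi=\sum_\lambda\phi(\lambda)\,y_0^{g_0}\cdots y_{m-1}^{g_{m-1}}.
\]
Given finite sets $S_0,\dots,S_{m-1}\subset\bZ$, we say that $\phi$ \textit{has exponents in} $(S_j)$ if
\[
F_\phi\in\cA[y]\big[(1-\bL^{-e}y_j)^{-1}\mid e\in S_j\big].
\]
This ring is stable under taking the coefficient of a given power of $y_j$. So the property is preserved when $\phi$ is multiplied by a function that depends only on which gaps vanish. Multiplying $\phi$ by $\bL^{-\sum c_jg_j}$ translates $S_j$ by $c_j$. Note that $|\lambda|=\sum(m-j)g_j$. For $\lambda\ne0$, let $\lambda^-$ be the type obtained by lowering a largest part of $\lambda$ by one.

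\begin{lemma}\label{unroll}
Suppose $\phi(\lambda)=\bL^{-e}\phi(\lambda^-)+\psi(\lambda)$, where the first term is omitted for $\lambda=0$. If $\psi$ has exponents in $(S_j)$, then $\phi$ has exponents in $(S_j\cup\{(m-j)e\})$.
\end{lemma}
\begin{proof}
We have $\phi(\lambda)=\sum_\tau\bL^{-e(|\lambda|-|\tau|)}\psi(\tau)$, where $\tau$ runs over $\lambda,\lambda^-,\dots,0$. The term $\tau=0$ contributes $\psi(0)\prod_j(1-\bL^{-(m-j)e}y_j)^{-1}$ to $F_\phi$. Every other $\tau$ is uniquely of the form
\[
\tau=(\lambda_1,\dots,\lambda_u,\underbrace{c,\dots,c}_{m-u-v},\underbrace{c+1,\dots,c+1}_v),\qquad\lambda_u\le c<\lambda_{u+1},\quad1\le v\le m-u.
\]
Fix $u$ and $v$. Write $g_u=g'+g''+1$ with $g'=c-\lambda_u$, so that $g',g''\ge0$ are independent. The first gaps of $\tau$ are $g_0,\dots,g_{u-1}$. The next is $g'$, or $g'+1$ if $v=m-u$, and the remaining ones are constants. Moreover,
\[
|\lambda|-|\tau|=(m-u)(g''+1)-v+\sum_{j>u}(m-j)g_j .
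\]
Up to a monomial, the sum over $g_0,\dots,g_{u-1},g'$ is thus a coefficient of $F_\psi$ with respect to $y_{u+1},\dots,y_{m-1}$, with its term of degree zero in $y_u$ removed if $v=m-u$. The sum over $g'',g_{u+1},\dots,g_{m-1}$ gives the factor $\prod_{j\ge u}(1-\bL^{-(m-j)e}y_j)^{-1}$.
\end{proof}

Let $P_{k,n}(\lambda)$ be the volume of the set of $X\in M_{2k\times n}(\cO)$ such that $X^TJX$ has type $\lambda$. Let $v_n(\lambda)$ be the volume of the set of skew-symmetric $n\times n$ matrices of rank $2\lfloor n/2\rfloor$ and type $\lambda$. By \cite[Section 3]{CSXZ25},
\begin{equation}\label{vn}
v_n(\lambda)=\gamma_n\,\theta(\lambda)\,\bL^{-\sum_j\binom{n-2j}2g_j},
\end{equation}
where $\gamma_n$ and $\theta(\lambda)$ are units of $\cA$, and $\theta(\lambda)$ depends only on which gaps vanish. We write $\doteq$ for equality up to a unit of $\cA$ independent of $\lambda$.

Suppose $n\ge2k$. The type of $X^TJX$ depends only on the lattice $X\cO^n\subset\cO^{2k}$, which has colength $|\lambda|$. The matrices with a given lattice have volume $\bL^{-n|\lambda|}\prod_{i=n-2k+1}^n(1-\bL^{-i})$. Hence
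\begin{equation}\label{wide}
P_{k,n}(\lambda)\doteq\bL^{-(n-2k)|\lambda|}P_{k,2k}(\lambda)\qquad(n\ge2k).
\end{equation}

Suppose $n\le2k+1$. The map $X\mapsto X^TJX$ is smooth where $\dim\ker X\le1$, and so along the fiber over any matrix $A$ of rank $2\lfloor n/2\rfloor$. Let $\beta_{k,n}(A)$ be the volume of the set of $\cO$-points of this fiber for the Gelfand--Leray form. It depends only on the type of $A$, and
\begin{equation}\label{dens}
P_{k,n}(\lambda)=\beta_{k,n}(\lambda)\,v_n(\lambda).
\end{equation}
Over a $p$-adic field these are the local densities of \cite{HS89}. The next recursion is of the kind used for Siegel series in \cite{Kat99}.

\begin{lemma}\label{rec}
We have
\begin{align*}
\beta_{k,2m}(\lambda)&=\bL^{2m-1-2k}\beta_{k,2m}(\lambda^-)+(1-\bL^{-2k})\beta_{k-1,2m-1}(\lambda_1,\dots,\lambda_{m-1})&&(1\le m\le k),\\
\beta_{k,2m+1}(\lambda)&\doteq\beta_{k-1,2m}(\lambda)&&(m<k),\\
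\beta_{k,2k+1}(\lambda)&\doteq\bL^{|\lambda|}\beta_{k,2k}(\lambda),
\end{align*}
where the term with $\lambda^-$ is omitted for $\lambda=0$.
\end{lemma}
\begin{proof}
By \eqref{vn}, $v_{2k+1}\doteq\bL^{-2|\lambda|}v_{2k}$. The third formula then follows from \eqref{wide} and \eqref{dens}.

For the others, let $A$ be in normal form. Its last column is $t^{\lambda_m}e_{n-1}$ if $n=2m$, and is zero if $n=2m+1$. We split the fiber according to the last column $x_n$ of $X$. If $x_n=tx'$, we divide the last row and column of $A$ by $t$ to obtain $A'$. This part of the fiber contributes $\bL^{n-1-2k}\beta_{k,n}(A')$, and is empty if $A'$ is not integral. The type of $A'$ is $\lambda^-$ for $n$ even and $\lambda$ for $n$ odd.

The primitive vectors have volume $1-\bL^{-2k}$ and form one orbit of $\mathrm{Sp}_{2k}(\cO)$. So on the other part we may assume that $x_n=e$, where $e,f$ span a hyperbolic plane. For $i<n$, write $x_i=u_ie+w_if+x_i'$ with $x'_i$ orthogonal to this plane. The last column of $A$ determines $w$, and the $x_i'$ must have Gram matrix $A^\circ-u\wedge w$, where $A^\circ$ is $A$ without its last row and column. If $n$ is odd, then $w=0$ and this matrix has type $\lambda$. If $n$ is even, then $u\wedge w$ is supported in the last row and column and is divisible by $t^{\lambda_m}$. It can be cleared by a congruence over $\cO$, so the type is $(\lambda_1,\dots,\lambda_{m-1})$ for every $u$.

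This proves the first formula. For $n$ odd it gives $(1-\bL^{2m-2k})\beta_{k,2m+1}=(1-\bL^{-2k})\beta_{k-1,2m}$, which is the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}(1) in case {\rm(S)}]
Let $S_j(k,n)$ be the set of numbers $\kappa p-\binom p2$, with $\kappa,p$ as in \eqref{kp} and $a$ admissible. We show by induction on $n\le2k+1$ that $\beta_{k,n}$ has exponents in $(S_j(k,n))$. For $n\le1$ there is nothing to prove. Replacing $a$ by $a+1$ shows that $S_j(k-1,n-1)\subset S_j(k,n)$. By Lemma \ref{rec}, this settles the case where $n$ is odd and $n<2k$.

Let $n=2k+1$. For $n\geq 2k$ every $a$ with $0\le a\le k-j$ is admissible. Passing from $2k$ to $2k+1$ changes $\kappa p-\binom p2$ by $\kappa-p=-(k-j)$, which is the shift caused by $\bL^{|\lambda|}$.

Let $n=2m$, and apply Lemma \ref{unroll} with $e=2k-2m+1$. The function $\psi$ does not depend on $g_{m-1}$, so its last exponent is $0$. This lies in $S_{m-1}(k,n)$: take $a=2$ if $k>m$, and $a=1$ if $k=m$. The new exponent $(m-j)e$ is the element of $S_j(k,n)$ with $a=0$. This completes the induction.

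Since
\[
\binom{a+p}2+\kappa p-\binom p2=\binom a2+(k-j)p,
\]
it follows from \eqref{vn} and \eqref{dens} that $P_{k,n}$ has exponents in $(\Sigma_j)$ for $n\le2k+1$. By \eqref{wide} the same holds for all $n$. By \eqref{ord}, $Z^{\rm mot}_\cI(T)$ is the value of $F_{P_{k,n}}$ at $y_j=T^{N_j}$. The substitution converges also when $N_j=0$, because the elements of $\Sigma_j$ are positive.
\end{proof}

\section{Monodromy conjecture}\label{MC}

\subs{\bf Roots from non-exact forms.} We first prove the criterion, and then put it in a form adapted to rank conditions.

\begin{proof}[Proof of Theorem \ref{ThmB}]
In the notation of \ref{bfun}, $\mathsf M(f)=\mathsf B/\sum_a\partial_{x_a}\mathsf B$, and $y_i,\eta_i$ act on this quotient. Write $[g]$ for the class of $g\,\mathbf e$, and let $w_a$ be the weight of $x_a$. For homogeneous $g\in\bC[x]$, the Euler relation gives
\[
\sum_aw_a\partial_{x_a}(x_ag\,\mathbf e)=(\nu+\deg g+Ns)\,g\,\mathbf e .
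\]
Hence $s[g]=-\frac{\nu+\deg g}N[g]$.

Multiply \eqref{BS} by $h$, and write each $hP_{\alpha\beta}$ with the derivatives on the left. In $\mathsf M(f)$ we obtain
\[
b_\cI\Big(-\frac{\nu+\delta}N\Big)[h]=\sum_{|\alpha|>|\beta|}y^\alpha\eta^\beta[g_{\alpha\beta}]
\]
for some $g_{\alpha\beta}\in\bC[x]$. Since $s\,y^\alpha\eta^\beta=y^\alpha\eta^\beta(s+|\beta|-|\alpha|)$, the right side is a sum of eigenvectors of $s$ with eigenvalues at most $-\nu/N-1$. The left side has eigenvalue $-(\nu+\delta)/N>-\nu/N-1$. So both sides vanish, and $[h]\ne0$ gives the result.
\end{proof}

For a morphism $\varphi:U\to Y$ of smooth affine varieties, set
\[
\mathsf M(\varphi)=\omega(U)\otimes_{D(U)}D_{U\to Y},\qquad D_{U\to Y}=\bC[U]\otimes_{\bC[Y]}D(Y),
\]
where $\omega(U)$ is the module of top-degree forms and $D(U)$ is the ring of differential operators, see \cite[Chapter 1]{HTT08}. For a map of affine spaces this is \eqref{Mf}. It is a right $D(Y)$-module whose formation commutes with localization on $Y$, and a function $g$ on $Y$ sends the class of a form $\sigma$ to that of $(g\circ\varphi)\sigma$. If $\varphi$ is smooth, then $\mathsf M(\varphi)$ is the quotient of $\omega(U)$ by the Lie derivatives along vertical vector fields. In that case $[\sigma]\ne0$ as soon as the Gelfand--Leray form of $\sigma$ on some fiber is not exact.

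\begin{lemma}\label{imm}
Let $\Psi:Y\to\mathbb A^M$ have injective differential at every point. If $[\sigma]\ne0$ in $\mathsf M(\varphi)$, then $[\sigma]\ne0$ in $\mathsf M(\Psi\circ\varphi)$.
\end{lemma}
\begin{proof}
Restricting forms to an affine open subset of $U$ induces a map on $\mathsf M(\Psi\circ\varphi)$. So we may replace $Y$ by a small principal open neighborhood of a point in the support of $[\sigma]$, and $U$ by its preimage. We may then assume that the first $\dim Y$ components of $\Psi$ are \'etale coordinates. Now $D_{Y\to\mathbb A^M}$ is a free left $D(Y)$-module, with basis the monomials in the derivatives along the remaining coordinates. This basis contains $1$, and $\mathsf M(\Psi\circ\varphi)=\mathsf M(\varphi)\otimes_{D(Y)}D_{Y\to\mathbb A^M}$.
\end{proof}

To treat both cases together, let the \textit{reduced rank} of a matrix be its rank in case (P), and half its rank in case (S). Let $\Psi_\rho(A)$ be the vector of all $\rho\times\rho$ minors, respectively $2\rho\times2\rho$ Pfaffians, of $A$.

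\begin{lemma}\label{minors}
Let $\Psi$ be a tensor product of one or more maps $\Psi_\rho$ with $1\le\rho<R$. Then the differential of $\Psi$ is injective at every matrix $A$ of reduced rank at least $R$.
\end{lemma}
\begin{proof}
Let $A$ be in normal form, with $R'\ge R$ diagonal blocks equal to $1$, respectively $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Suppose $d\Psi_\rho(\dot A)=0$. For a position $(u,v)$ outside these blocks, choose $\rho-1\le R'-2$ blocks avoiding the indices $u$ and $v$. The minor or Pfaffian formed by these blocks and $(u,v)$ has derivative $\pm\dot A_{uv}$, so $\dot A_{uv}=0$. The remaining $R'$ coordinates of $\dot A$ have sum zero over every subset of size $\rho<R'$, so they vanish too.

If $d\Psi(\dot A)=0$, then $d\Psi_\rho(\dot A)$ is proportional to $\Psi_\rho(A)$ for every factor. By the first part and homogeneity, $\dot A$ is a multiple of $A$. This multiple is zero because $\Psi$ has positive degree and $\Psi(A)\neq0$.
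\end{proof}

\begin{proposition}\label{crit}
Suppose $N_j>0$. Let $x^0+V$ be a slice to an orbit as in Lemma \ref{slice}, whose coordinates have positive weights with sum $\nu$. Suppose that:
\begin{enumerate}
\item on the slice, $G$ is the direct sum of a constant invertible matrix of reduced rank $j$ and a matrix $G'$ whose entries are homogeneous of degree $1$;
\item there are an affine open set $U\subset V$ and a smooth, affine, locally closed set $Y$ of matrices of reduced rank at least $m-j$, such that $G'$ induces a map $\varphi:U\to Y$ and $[dx]\ne0$ in $\mathsf M(\varphi)$.
\end{enumerate}
Then $-(\nu+\delta)/N_j$ is a root of $b_\cI(s)$ for $\delta=0,\dots,N_j-1$.
\end{proposition}
\begin{proof}
The restriction of $\cI$ to the slice is generated by the components of $f=\Psi\circ G'$, where $\Psi=\bigotimes_{\rho>j}\Psi_{\rho-j}^{\otimes e_\rho}$. They have degree $N_j$. Since $\rho-j<m-j$, Lemma \ref{minors} applies on $Y$. The monomials of degree $\delta$ in the matrix entries generate the unit ideal of $\bC[Y]$. Hence one of them pulls back to a polynomial $h$ with $[h\,dx]\ne0$ in $\mathsf M(\varphi)$. By Lemma \ref{imm}, the class of $h$ is non-zero in $\mathsf M(f|_U)$, and so in $\mathsf M(f)$. We conclude by Theorem \ref{ThmB} and Lemma \ref{slice}.
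\end{proof}

\subs{\bf Slices for products.} We view $\cX$ as the space of representations of the quiver $0\to1\to\dots\to r$, acted on by $H=\prod\mathrm{GL}_{d_l}$. We use the following standard facts, see \cite{Bri12}. Every representation is a direct sum of interval modules $[u,v]$. The normal space to the orbit of a representation $M$ is $\Ext^1(M,M)$. Each dimension vector has a dense orbit. Finally, $\Ext^1([u,v],[u',v'])$ is non-zero exactly when
\begin{equation}\label{ext}
u<u'\le v+1\le v'.
\end{equation}
It is then spanned by the elementary matrix which sends the basis vector of $[u,v]$ at $v$ to that of $[u',v']$ at $v+1$.

\begin{proof}[Proof of Theorem \ref{ThmA}(2) in case {\rm(P)}]
Let $(n_l)$ define $\nu\in\Sigma_j$.

\textit{Step 1: the slice.} Put $\kappa_l=d_l-m+n_l$, and let $R$ be the representation of dimension vector $(\kappa_l)$ with dense orbit. Then $\Ext^1(R,R)=0$, and no summand of $R$ contains the vertex $b$, since $\kappa_b=0$. Let $P_l=[0,l-1]$ and $Q_l=[l+1,r]$, with $P_0=Q_r=0$. The representation
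\[
M=[0,r]^{\oplus j}\oplus R\oplus\bigoplus_l(P_l\oplus Q_l)^{\oplus n_l}
\]
has dimension vector $(d_l)$. Let $V\cong\Ext^1(M,M)$ be the span of the elementary matrices above. It has one coordinate for each ordered pair of summands satisfying \eqref{ext}, and we call such a pair an \textit{arrow}.

The summands $[0,r]$ meet no arrow. Call any other summand a \textit{source} if it contains $0$, a \textit{sink} if it contains $r$, and \textit{inner} otherwise. Let $\iota_l$ be the number of inner summands containing $l$. There is no arrow between two summands of $R$. So by \eqref{ext} the arrows are:
\begin{itemize}
\item[(i)] $P_l\to B$ and $B\to Q_l$, for $B$ inner and containing $l$;
\item[(ii)] $P_l\to Q_{l'}$ for $l'<l$; $B\to Q_l$ for $B$ a source of $R$ containing $l$; and $P_l\to B$ for $B$ a sink of $R$ containing $l$.
\end{itemize}
Give the coordinates of kind (i) weight $1/2$ and those of kind (ii) weight $1$. The sum of the weights is
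\[
\sum_ln_l\iota_l+\sum_{l'<l}n_{l'}n_l+\sum_ln_l(\kappa_l-\iota_l)=\nu .
\]

On $M+V$ we have $G=\mathrm{Id}_j\oplus G'$. The columns of $G'$ are indexed by the sources and its rows by the sinks. Each entry is the sum, over all paths of arrows from the source to the sink, of the product of the coordinates along the path. Such a path is either one arrow of kind (ii) or two arrows of kind (i). So condition (1) of Proposition \ref{crit} holds.

Denote the coordinates of kind (i) by $v_{BP}$ and $u_{QB}$. Each coordinate of kind (ii) occurs in exactly one entry of $G'$, and we take that entry as a new coordinate $z$. This change has Jacobian $1$. The entries other than the $z$'s are zero, except for
\[
G'_{QP}=\sum_{B\ni l,l'}u_{QB}v_{BP},
\]
where $P$ is a copy of $P_l$, $Q$ is a copy of $Q_{l'}$, $l\le l'$, and $B$ is inner.

\textit{Step 2: a minor of size $m-j$.} For $0<l<r$, fix a bijection between the copies of $P_l$ and those of $Q_l$. For each $l$, put $s_l=\min\{n_l,\iota_l\}$ and $t_l=n_l-s_l$. Since $\kappa_l\ge n_l$, we have $t_l\le\kappa_l-\iota_l$. Mark $s_l$ copies of $P_l$ and the corresponding copies of $Q_l$.

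For $l<b$, let $C_l$ consist of the sources of $R$ containing $l$ and the unmarked copies of $P_{l'}$ with $l<l'<b$. Every element of $C_l$ has an arrow to every copy of $Q_l$. The sets $C_l$ grow as $l$ decreases, and
\[
\#C_l=\kappa_l-\iota_l+\sum_{l<l'<b}t_{l'}\ge\sum_{l\le l'<b}t_{l'}.
\]
Going down from $l=b-1$, we can therefore match the unmarked copies of the $Q_l$, $l<b$, with distinct elements of the sets $C_l$. Symmetrically, we match the unmarked copies of the $P_l$, $l>b$, with distinct rows, each of which is a sink of $R$ containing $l$ or an unmarked copy of $Q_{l'}$ with $b<l'<l$.

Let $\Delta$ be the minor on all marked or matched rows and columns. Its size is $\sum(s_l+t_l)=m-j$. Let $\mathbf z$ be the product of the coordinates $z$ of the matching. When all the $z$'s vanish, the marked submatrix is block triangular, with diagonal blocks $\Gamma_l$ of size $s_l$. As $\Delta(G')$ has degree at most one in each $z$, the coefficient of the monomial $\mathbf z^e$ in $\Delta(G')^e\in\bC[u,v][z]$ is $\pm\prod_l\det(\Gamma_l)^e$.

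\textit{Step 3: a Gaussian integral.} Let $\mathsf q$ be the sum of the entries $G'_{QP}$ over all pairs $(P,Q)$ which correspond under the bijections. On the real subspace where $u_{QB}=\overline{v_{BP}}$ for these pairs, we have $\mathsf q=\|v\|^2$. Define a linear map
\[
\Lambda:\bC[z,u,v,\eta]\to\bC[z]
\]
as follows. Let the variable $\eta$ dual to an entry $z$ act as $-\partial_z$. Put $\eta=-1$ for the entries occurring in $\mathsf q$, and $\eta=0$ for the others. Then integrate against $e^{-\mathsf q}$ over the real subspace. The relations \eqref{Mf} for the variables $z$ are killed by the first operation, and those for $u,v$ by integration by parts. So $\Lambda$ factors through $\mathsf M(G')$.

On the real subspace, $\Gamma_l=W_l^*W_l$ for an arbitrary complex $\iota_l\times s_l$ matrix $W_l$. Since $s_l\le\iota_l$, its determinant is positive almost everywhere. By Step 2, $\Lambda(\Delta(G')^e)\ne0$ for all $e$. Thus no power of $\Delta$ annihilates $[dx]$, and condition (2) of Proposition \ref{crit} holds for $Y=\{\Delta\ne0\}$ and its preimage $U$.
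\end{proof}

\subs{\bf Slices for Gram matrices.} Here $H=\mathrm{Sp}_{2k}\times\mathrm{GL}_n$.

\begin{proof}[Proof of Theorem \ref{ThmA}(2) in case {\rm(S)}]
Let $a$ be admissible, with $\kappa,p$ as in \eqref{kp}. Take an orthogonal decomposition
\[
\bC^{2k}=W_0\oplus(E\oplus F)\oplus W,
\]
where $W_0$ and $W$ are symplectic of dimensions $2j$ and $2\kappa$, and $E,F$ are dual isotropic spaces of dimension $a$. With columns grouped as $n=2j+a+p$, consider the matrices
\[
X=\begin{pmatrix}\mathrm{Id}&0&0\\0&\mathrm{Id}&0\\0&S&C\\0&0&Z\end{pmatrix},\qquad S=-S^T,
\]
and let $x^0$ be the point $S=C=Z=0$. The tangent directions from $\mathrm{GL}_n$ are all the maps with values in $W_0\oplus E$. Modulo these, the directions from $\mathrm{Sp}_{2k}$ are the maps $W_0\oplus E\to F\oplus W$ whose component $E\to F$ is symmetric. So the matrices above form a slice at $x^0$. On it, $G$ is the direct sum of the form on $W_0$ and
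\[
G'=\begin{pmatrix}2S&C\\-C^T&Z^TJZ\end{pmatrix}.
\]
Give $S,C$ weight $1$ and $Z$ weight $1/2$. The sum of the weights is $\binom a2+ap+\kappa p=\binom a2+(k-j)p$, and condition (1) of Proposition \ref{crit} holds.

The $H$-translates of the slice are dense in $\cX$, so a general value of $G'$ has reduced rank $m-j$. Let $Y$ be a small affine open subset of the image of $G'$, with preimage $U$, so that $Y$ and $\varphi:U\to Y$ are smooth. If $p\ge2\kappa$, then $Z$ is surjective on $U$, with kernel the radical of $Z^TJZ$, and the fibers of $\varphi$ are $\mathrm{Sp}_{2\kappa}$-torsors. If $p<2\kappa$, then $p$ is even and $Z^TJZ$ is non-degenerate on $U$. By Witt's theorem the fibers are $\mathrm{Sp}_{2\kappa}/\mathrm{Sp}_{2\kappa-p}$.

In both cases the Gelfand--Leray form on a fiber is a nowhere vanishing invariant holomorphic volume form. The corresponding quotient of compact symplectic groups is a compact, connected, totally real submanifold of the fiber of half the real dimension. The form restricts to a non-zero invariant top-degree form on it, so its integral is non-zero. Hence the form is not exact, and condition (2) of Proposition \ref{crit} holds.
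\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}(3) and of the final assertion]
The sets $\Sigma_j$ are non-empty; in case (S), $a=\min\{k-j,n-2j\}$ is admissible. Their elements are integers, so the exponentials of the roots in (2) include all $N_j$-th roots of unity. By (1) and Lemma \ref{top}, a pole of $Z^{{\rm top},(d)}_\cI(s)$ has the form $-\nu/N_j$ with $\nu\in\Sigma_j$ and $d\mid N_j$. This proves (3) and the holomorphy conjecture.

By (1) and Lemma \ref{top}, the poles of the motivic and topological zeta functions, and the real parts of the poles of the Igusa zeta functions, are among the numbers $-\nu/N_j$. These are roots of $b_\cI(s)$ by (2) with $\delta=0$.
\end{proof}

\end{document}
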